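\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\numberwithin{equation}{section}

\begin{document}

\title{Complete quadratic closed $\G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

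\begin{abstract}
Closed $\G_2$-eigenforms, extremally Ricci-pinched structures and closed Einstein $\G_2$-structures are the cases $\lambda=0$, $\frac16$ and $\frac12$ of Bryant's $\lambda$-quadratic equation. We prove that a $\lambda$-quadratic closed $\G_2$-structure with complete metric is torsion-free unless $0\leq\lambda\leq\frac16$. No symmetry, curvature bound or restriction on the type of the torsion is assumed. The result follows from a universal interior estimate for the torsion, which rests on a new divergence identity along the level sets of the scalar curvature. We also answer a question of Freibert and Salamon on exact $\G_2$-structures on almost nilpotent Lie algebras. The existence of closed $\G_2$-eigenforms is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian seven-manifold whose holonomy lies in $\G_2$ carries a parallel three-form $\varphi$ of a special algebraic type, and the metric can be recovered from this form. Any three-form of that type is called a $\G_2$-structure. It is parallel, or torsion-free, exactly when $d\varphi=0$ and $d\star\varphi=0$ \cite{FG}.

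If only the first equation holds, then $\varphi$ is a closed $\G_2$-structure, and the failure of the second is measured by a two-form $\tau$. Closed structures are the starting point of Joyce's construction of compact manifolds with holonomy $\G_2$ \cite{J}. They are also the initial data of the Laplacian flow $\dot\varphi=\Delta_\varphi\varphi=d\tau$, see \cite{Br,LW}.

Bryant \cite{Br} observed that the most general natural way for $d\tau$ to depend quadratically on $\tau$ is
\begin{equation}\label{eq:quadratic}
d\tau=\tfrac17|\tau|^2\varphi+\lambda\left(\tfrac17|\tau|^2\varphi+\star(\tau\wedge\tau)\right),\qquad\lambda\in\bR.
\end{equation}
This family contains the main special classes of closed $\G_2$-structures. The value $\lambda=0$ describes eigenforms of the Laplacian, $\lambda=\frac16$ the extremally Ricci-pinched (ERP) structures, and $\lambda=\frac12$ those whose metric is Einstein. The basic problem is to find the values of $\lambda$ that admit solutions with $\tau\neq0$.

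On a compact manifold only $\lambda=\frac16$ occurs \cite{Br}; for the Einstein case see also \cite{CI}. Lauret \cite{L} showed that a homogeneous solution has $\lambda\in\{0,\frac16,\frac12\}$. Left-invariant solutions with $\lambda=\frac12$ on solvable Lie groups were excluded in \cite{FFM}, and Freibert and Salamon \cite{FS} treated $\lambda=0$ on almost nilpotent Lie groups. Locally there is more freedom: Ball \cite{Ba1,Ba2} constructed solutions for $\lambda=-1,-\frac18,\frac13,\frac25,\frac34$.

Much less is known about complete solutions without symmetry. Ball \cite{Ba2} found a complete inhomogeneous ERP structure, and he proved that solutions with special torsion of negative type are never complete. Payne \cite{P} proved that a complete closed Einstein $\G_2$-structure is torsion-free, as part of a theorem on Ricci curvature pinched near a negative constant.

We settle the complete case for every $\lambda$ outside the interval that joins the eigenforms to the ERP structures. More precisely, we show that for $\lambda\notin[0,\frac16]$ there is a constant $C(\lambda)$ such that every solution of \eqref{eq:quadratic} satisfies
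\[
|\tau|(x)\leq\frac{C(\lambda)}{r}
\]
whenever the closed ball of radius $r$ about $x$ is compact. In particular, complete solutions are torsion-free. Payne's Einstein theorem is the case $\lambda=\frac12$. The statement fails at $\lambda=\frac16$.

We should say plainly what is left open. Our method does not reach the values $0\leq\lambda<\frac16$, and so it does not decide whether closed $\G_2$-eigenforms exist. Nor does it decide Bryant's question on Einstein structures in its purely local form.

The proof starts from two identities of Bryant for the one-form $\star\tau^3$. They imply that $|\tau|^2$ solves an equation $\Delta|\tau|^2=\mathrm{const}\cdot|\tau|^4$. When the constant is positive, a maximum principle applies directly. For $\frac12<\lambda<\frac43$ the constant is negative, and we obtain a supercritical Lane--Emden equation, which has positive solutions even on $\bR^7$. Here we study the $\SU(3)$-structures on the level sets of $|\tau|$, as Ball did for special torsion of negative type. We find that the inverse of $\tau$ satisfies a first-order constraint on each level set. Its preservation in the normal direction yields a second elliptic equation, which acts along the level sets only. A suitable combination of this equation with the Bochner formula then has a sign.

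We also return to the exact $\G_2$-structures of \cite{FS}. It is shown there that if a Lie algebra with a codimension-one nilpotent ideal carries such a structure, then the ideal is one of five Lie algebras. Examples are given for four of them, and the fifth, $\mfn_4$, is left as a question. We show that $\mfn_4$ occurs too.

The paper is organised as follows. Section \ref{sec:prelim} fixes notation and recalls Bryant's identities. In Section \ref{sec:reduction}, we rewrite \eqref{eq:quadratic} as an evolution of $\SU(3)$-structures. Section \ref{sec:six} contains the divergence identity and the two differential inequalities that we need. These are combined in Section \ref{sec:complete} to prove the main theorem. The example on $\mfn_4$ is given in Section \ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$G$-structures in six and seven dimensions}

On $\bR^6$, set $\omega_1=e^{12}$, $\omega_2=e^{34}$, $\omega_3=e^{56}$ and
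\[
\omega=\omega_1+\omega_2+\omega_3,\qquad
\rho+i\hat\rho=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).
\]
The pair $(\omega,\rho)$ is the model $\SU(3)$-structure. Its complex structure $J$ is given by $Je_{2i-1}=e_{2i}$, and $\rho\wedge\hat\rho=4\,\vol_6$. The model $\G_2$-structure on $\bR e_0\oplus\bR^6$ is
\begin{equation}\label{eq:model}
\varphi=e^0\wedge\omega+\rho,\qquad\star\varphi=\tfrac12\omega^2-e^0\wedge\hat\rho.
\end{equation}
A coframe in which a given $\G_2$-structure takes this form is called \emph{adapted}.

Every real $(1,1)$-form on $\bR^6$ equals $\alpha_A:=\omega(A\cdot,\cdot)$ for a unique Hermitian endomorphism $A$. We write $\tr$ and $\det$ for the complex trace and determinant. Then
\begin{equation}\label{eq:wedge}
\alpha_A\wedge\rho=\alpha_A\wedge\hat\rho=0,\qquad
\alpha_A\wedge\alpha_B\wedge\omega=\bigl(\tr A\,\tr B-\tr(AB)\bigr)\vol_6.
\end{equation}

\begin{lemma}\label{le:20}
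Let $T$ be Hermitian, trace-free and invertible. Let $\xi$ be a one-form, and let $\pi$ be the real form of type $(2,0)+(0,2)$ with $\omega\wedge\pi=\xi\wedge\hat\rho$. Set $\pi_T:=\pi(T^{-1}\cdot,\cdot)+\pi(\cdot,T^{-1}\cdot)$. Then
\[
\pi_T\wedge\hat\rho=-\frac{2}{\det T}\star_6(T^2\xi).
\]
\end{lemma}

\begin{proof}
By linearity and $\SU(3)$-invariance, we may take $T=\operatorname{diag}(a_1,a_2,a_3)$ and $\xi=e^1$. Then $\pi=e^{35}-e^{46}$ and $\pi\wedge\hat\rho=2e^{23456}=2\star_6\xi$. Moreover, $\pi_T=(a_2^{-1}+a_3^{-1})\pi=-a_1^2\pi/\det T$.
\end{proof}

\subsection{Closed $\G_2$-structures}

Let $\varphi$ be a closed $\G_2$-structure on $M$, with metric $g$. Its torsion two-form $\tau\in\Omega^2_{14}(M)$ is defined by $d\star\varphi=\tau\wedge\varphi=-\star\tau$, and it is coclosed. By \cite{Br},
\begin{equation}\label{eq:BryantRicci}
\Ric=\tfrac14|\tau|^2g-\tfrac14\,\mathsf j\left(d\tau-\tfrac12\star(\tau\wedge\tau)\right),
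\end{equation}
where $\mathsf j(\gamma)(u,v)=\star\bigl((u\hook\varphi)\wedge(v\hook\varphi)\wedge\gamma\bigr)$.

Since $\Lambda^2_{14}\cong\mfg_2$, at each point there is an adapted coframe with
\[
\tau=a_1\omega_1+a_2\omega_2+a_3\omega_3,\qquad a_1+a_2+a_3=0,\qquad a_1a_2a_3\geq0.
\]
(The last condition is achieved by changing the signs of $e^0,e^2,e^4,e^6$.) We set
\[
p:=\tfrac12|\tau|^2,\qquad D:=a_1a_2a_3,\qquad V:=\tfrac16\star\tau^3=De^0,
\]
and identify one-forms with vector fields. The $a_i$ are the roots of $a^3-pa-D$. Hence, where $p>0$, the smooth function
\[
E:=\frac{27D^2}{4p^3}
\]
takes values in $[0,1]$. The values $E=0$ and $E=1$ correspond to special torsion of positive and negative type in the sense of \cite{Ba2}.

We also have
\[
\star(\tau\wedge\tau)=2e^0\wedge\sigma,\qquad\sigma:=a_2a_3\,\omega_1+a_3a_1\,\omega_2+a_1a_2\,\omega_3.
\]
Finally, let $S$ be the symmetric tensor $S_{ij}=\tau_{ki}\tau_{kj}$. It vanishes on $e_0$ and has the eigenvalue $a_i^2$ on the plane of $\omega_i$. So $0\leq S\leq\frac43p\,g$.

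\subsection{Quadratic closed $\G_2$-structures}

\begin{definition}
A closed $\G_2$-structure is \emph{$\lambda$-quadratic} if it satisfies \eqref{eq:quadratic}.
\end{definition}

The condition is invariant under constant rescalings of $\varphi$. We use the constants
\begin{equation}\label{eq:constants}
b:=\frac{1+\lambda}{7},\qquad h:=\frac{6\lambda-1}{21},\qquad k:=\frac{7\lambda(2\lambda-1)}{3(4-3\lambda)},
\end{equation}
the last one only for $\lambda\neq\frac43$. Equation \eqref{eq:quadratic} then reads
\begin{equation}\label{eq:quadratic2}
d\tau=2bp\,\varphi+2\lambda\,e^0\wedge\sigma.
\end{equation}
On functions, $\Delta$ denotes $\Div\nabla$.

The next identities are due to Bryant \cite{Br}. We include the proof because the signs will matter.

\begin{lemma}\label{le:Bryant}
Let $\varphi$ be $\lambda$-quadratic. Then
\begin{equation}\label{eq:RicDiv}
\Ric=\tfrac{4\lambda-3}{7}\,p\,g+\left(\tfrac12-\lambda\right)S,\qquad\Div V=6hp^2.
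\end{equation}
If $\lambda=\frac43$, then $\tau=0$. Otherwise,
\begin{equation}\label{eq:dp}
dp=-9kV,\qquad\Delta p=-54hkp^2.
\end{equation}
\end{lemma}

\begin{proof}
One has $\mathsf j(\varphi)=6g$ and $\mathsf j(e^0\wedge\omega_i)=2(e^0\otimes e^0+g_i)$, where $g_i$ is the metric of the plane of $\omega_i$. Since $a_2a_3=a_1^2-p$ and cyclically, this gives $\mathsf j(e^0\wedge\sigma)=2(S-pg)$. The formula for $\Ric$ now follows from \eqref{eq:BryantRicci}. In particular, the scalar curvature is $-p$.

Next, $\tau^2\wedge\varphi=-2p\,\vol$ and $|\tau^2|^2=4p^2$. Thus
\[
d\star V=\tfrac12\tau^2\wedge d\tau=2(\lambda-b)p^2\,\vol=6hp^2\,\vol.
\]

As $\tau$ is coclosed, $(\Div S)(u)=dp(u)-\langle\tau,u\hook d\tau\rangle$. By \eqref{eq:quadratic2}, this says that $\Div S=dp-6\lambda V$. The contracted Bianchi identity $\Div\Ric=-\frac12dp$ therefore becomes
\[
(4-3\lambda)\,dp=21\lambda(1-2\lambda)V.
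\]
For $\lambda=\frac43$, we get $V=0$, and then $p=0$ by \eqref{eq:RicDiv}. Otherwise, we get \eqref{eq:dp}.
\end{proof}

\section{Reduction to six dimensions}\label{sec:reduction}

In this section and the next, $\varphi$ is $\lambda$-quadratic with $\lambda\notin\{0,\frac12,\frac43\}$, so that $k\neq0$. We work on the open set
\[
U:=\{V\neq0\}.
\]

On $U$ we have $D=|V|>0$, and the function $t:=-p/(9k)$ satisfies $dt=V=De^0$. We call the level sets of $t$ the \emph{leaves}. Their unit normal $e_0$ spans the kernel of $\tau$, and \eqref{eq:model} defines an $\SU(3)$-structure $(\omega,\rho)$ on each of them.

A form $\gamma$ is \emph{horizontal} if $e_0\hook\gamma=0$. In that case
\[
d\gamma=d_6\gamma+dt\wedge\dot\gamma,
\]
where $d_6$ is the exterior derivative along the leaves and the dot is the Lie derivative along $e_0/D$.

The torsion is horizontal of type $(1,1)$. So $\tau=\alpha_T$ for a Hermitian endomorphism $T$ with
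\begin{equation}\label{eq:CH}
\tr T=0,\qquad\det T=D,\qquad T^3=pT+D,\qquad\tr T^{-1}=-p/D.
\end{equation}
The form that drives our argument is the inverse of the torsion,
\[
\beta:=\sigma/D=\alpha_{T^{-1}}.
\]

\begin{theorem}\label{th:reduction}
Set $\nu:=-9bk/\lambda$. On $U$, the following equations hold:
\begin{gather}
d_6\rho=0,\qquad\dot\rho=d_6(\omega/D),\label{eq:r1}\\
\omega\wedge\dot\omega=\tau\wedge\omega/D-d_6(\hat\rho/D),\label{eq:r2}\\
d_6\tau=2bp\,\rho,\qquad\dot\tau=2bp\,\omega/D+2\lambda\beta,\label{eq:r3}\\
d_6\beta=\nu\rho.\label{eq:r4}
\end{gather}
Moreover, the two-form $\Theta:=\dot\beta-\nu\,\omega/D$ is closed on each leaf.
\end{theorem}

\begin{proof}
Write $\varphi=dt\wedge\omega/D+\rho$ and $\star\varphi=\frac12\omega^2-dt\wedge\hat\rho/D$. Then \eqref{eq:r1} expresses $d\varphi=0$, \eqref{eq:r2} is the $dt$-component of $d\star\varphi=\tau\wedge\varphi$, and \eqref{eq:r3} is \eqref{eq:quadratic2}.

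We have $d_6p=0$ and $\dot p=-9k$. Differentiating the first equation of \eqref{eq:r3} in $t$ gives
\[
d_6\dot\tau=-18bk\,\rho+2bp\,d_6(\omega/D).
\]
Comparing with $d_6$ of the second equation gives $2\lambda\,d_6\beta=-18bk\,\rho$, which is \eqref{eq:r4}. Finally, $d_6\dot\beta=\nu\dot\rho=\nu\,d_6(\omega/D)$.
\end{proof}

\section{Results in dimension six}\label{sec:six}

We need three further constants:
\begin{equation}\label{eq:constants2}
Z_*:=3h+k,\qquad Z_1:=b-\tfrac12\nu,\qquad j:=\tfrac{8}{49}(4\lambda-3)(\lambda+1).
\end{equation}
They satisfy
\begin{equation}\label{eq:relations}
3b-\nu=\tfrac94Z_*,\qquad Z_1=\tfrac98Z_*-\tfrac12b,\qquad 2-2\lambda=10b-12h.
\end{equation}
Indeed, both sides of the first relation equal $3(1+\lambda)(3-11\lambda)/\bigl(7(3\lambda-4)\bigr)$, and the other two are then immediate.

\subsection{The shape of the leaves}

The form $d_6(\rho+i\hat\rho)=i\,d_6\hat\rho$ is purely imaginary and has no component of type $(1,3)$. Hence $d_6\hat\rho$ is of type $(2,2)$, and there is a Hermitian endomorphism $K$ with
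\[
\alpha_A\wedge d_6\hat\rho=-4\tr(AK)\,\vol_6\qquad\text{for all Hermitian }A.
\]
If $d_6\alpha_A=f\rho$, then differentiating $\alpha_A\wedge\hat\rho=0$ gives $\tr(AK)=f$. So \eqref{eq:r3} and \eqref{eq:r4} yield
\begin{equation}\label{eq:traces}
\tr(TK)=2bp,\qquad\tr(T^{-1}K)=\nu.
\end{equation}
We set
\[
X:=\tr K,\qquad Z:=XD/p^2.
\]
The function $Z$ is scale-invariant. We have no a priori bound for it.

\begin{lemma}\label{le:shape}
Write $D\dot\omega=\alpha_B+\pi$, with $\pi$ of type $(2,0)+(0,2)$. Then
\[
B=2X+T-4K,\qquad\omega\wedge\pi=d_6\log D\wedge\hat\rho.
\]
The shape operator $\nabla e_0$ of the leaves has complex-linear part $\frac12B$, and
\begin{equation}\label{eq:normal}
e_0(D)=(6h-2Z)p^2,\qquad e_0(E)=\frac{27D}{p}\,(3h+kE-Z).
\end{equation}
\end{lemma}

\begin{proof}
Splitting \eqref{eq:r2} into types gives the equation for $\pi$, together with $\omega\wedge\alpha_B=\tau\wedge\omega-d_6\hat\rho$. By \eqref{eq:wedge}, the latter means that $B=\tr B+T-4K$. Taking the trace gives $\tr B=2X$.

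The metric of the leaves is $\omega(\cdot,J\cdot)$, and $\dot J$ anticommutes with $J$. Hence the $J$-invariant part of its $t$-derivative is $g(B\cdot,\cdot)/D$. This identifies the complex-linear part of the shape operator and shows that $\Div e_0=\tr B=2X$.

Now $6hp^2=\Div(De_0)=e_0(D)+2XD$, which is the first equation in \eqref{eq:normal}. The second follows from it and $e_0(p)=-9kD$.
\end{proof}

Next, we remove from $K$ the part prescribed by \eqref{eq:traces}. Define $L$ by
\begin{equation}\label{eq:split}
K=\mu+bT+L,\qquad\mu:=(3b-\nu)\frac Dp=\frac{EZ_*p^2}{3D}.
\end{equation}
By \eqref{eq:CH} and \eqref{eq:traces}, we have $\tr(TL)=\tr(T^{-1}L)=0$. Moreover,
\begin{equation}\label{eq:Y}
Y:=\tr L=X-3\mu=(Z-EZ_*)\,p^2/D.
\end{equation}

\begin{lemma}\label{le:algebra}
If $E<1$, then
\[
-D\tr(L^2T^{-1})\geq\frac{3D^2Y^2}{4p^2(1-E)},\qquad\tr L^2\geq\left(\tfrac12+\tfrac16E\right)Y^2.
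\]
If $E=1$, then $Y=0$ and $-D\tr(L^2T^{-1})\geq0$.
\end{lemma}

\begin{proof}
Diagonalise $T$. The entries $L_{12}$ and $L_{21}$ contribute
\[
-D(a_1^{-1}+a_2^{-1})|L_{12}|^2=a_3^2|L_{12}|^2\geq0
\]
to $-D\tr(L^2T^{-1})$, and similarly for the other off-diagonal entries. So it suffices to consider the diagonal entries $y_i$. They satisfy $\sum y_i=Y$ and $\sum a_iy_i=\sum y_i/a_i=0$.

If $E=1$, the eigenvalues are $(-a,-a,2a)$ with $a>0$. Then $y_3=0$ and $y_1=-y_2$, and the claim follows.

If $E<1$, the eigenvalues are distinct, and Lagrange interpolation gives $y_i=Ya_i^2/(3a_i^2-p)$. The discriminant of $a^3-pa-D$ equals
\[
4p^3(1-E)=(3a_i^2-p)^2(4p-3a_i^2)\qquad\text{for each }i.
\]
The power sums of the $a_i$ of degrees $3,4,5,6$ are $3D$, $2p^2$, $5pD$ and $2p^3+3D^2$. Therefore
\[
\sum\frac{y_i^2}{a_i}=\frac{-3pD\,Y^2}{4p^3(1-E)},\qquad
\sum y_i^2=\frac{(2p^3-9D^2)Y^2}{4p^3(1-E)}=\frac{1-\frac23E}{2(1-E)}\,Y^2.
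\]
Both inequalities follow.
\end{proof}

\subsection{A divergence identity}

We now exploit the fact that $\Theta$ is closed. The symbols $\nabla_6$ and $\Div_6$ denote the gradient and divergence along the leaves.

\begin{theorem}\label{th:divergence}
On each leaf,
\[
\Div_6\left(D^{-3}\,T^2\nabla_6D\right)=\frac{2p^2}{D^2}\,F,
\]
where
\[
F:=6(Z-2h)(Z-Z_1)-6Z^2+6EZ_*^2-\frac{8D}{p^2}\tr(L^2T^{-1}).
\]
\end{theorem}

\begin{proof}
Regarding two-forms as linear maps, we have $\beta=\omega\tau^{-1}\omega$. Hence
\[
\dot\beta=\dot\omega(T^{-1}\cdot,\cdot)+\dot\omega(\cdot,T^{-1}\cdot)-\dot\tau(T^{-1}\cdot,T^{-1}\cdot).
\]
With \eqref{eq:r3} and Lemma \ref{le:shape}, this gives $D\Theta=\alpha_W+\pi_T$, where
\[
W:=BT^{-1}+T^{-1}B-2bp\,T^{-2}-2\lambda D\,T^{-3}-\nu.
\]
By Lemma \ref{le:20}, $\Theta\wedge\hat\rho=-2\star_6(D^{-3}T^2d_6D)$. On the other hand, $\Theta$ is closed and $d_6\hat\rho$ is of type $(2,2)$, so
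\[
d_6(\Theta\wedge\hat\rho)=\Theta\wedge d_6\hat\rho=-\frac4D\tr(WK)\,\vol_6.
\]
It remains to show that $D\tr(WK)=p^2F$.

Insert $B=2X+T-4K$ and $DT^{-3}=1-pT^{-2}$, and use \eqref{eq:traces} and $2\lambda-2b=6h$. We obtain
\[
\tr(WK)=(2-2\lambda+3\nu)X+6hp\,\tr(KT^{-2})-8\tr(K^2T^{-1}).
\]
Since $DT^{-2}=T-pT^{-1}$, we have $D\tr(KT^{-2})=(2b-\nu)p=2Z_1p$. From \eqref{eq:split},
\[
\tr(K^2T^{-1})=-\mu^2p/D+2bX+\tr(L^2T^{-1}).
\]
Thus
\[
\frac{D\tr(WK)}{p^2}=(2-2\lambda+3\nu-16b)Z+12hZ_1+\frac{8\mu^2}{p}-\frac{8D}{p^2}\tr(L^2T^{-1}).
\]
By \eqref{eq:relations}, the coefficient of $Z$ is $-12h-6Z_1$. By \eqref{eq:split}, $8\mu^2/p=6EZ_*^2$. So the right-hand side equals $F$.
\end{proof}

\begin{remark}
Suppose that $E\equiv1$ and $L\equiv0$. Then $D$ is constant on the leaves and $Z=Z_*$, so the theorem gives $(Z_*-2h)(Z_*-Z_1)=0$. The first factor vanishes for $\lambda=-\frac18,\frac25$ and the second for $\lambda=-1,\frac34$. These are exactly the four values that Ball \cite{Ba2} found for special torsion of negative type.
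\end{remark}

\subsection{Two differential inequalities}

For a constant $\Lambda\geq1$, define functions on $[0,1]\times\bR$ by
\begin{align*}
\Gamma(E,Z)&:=(Z-2h)(Z-Z_1)+E(Z-Z_*)^2\min\left\{\Lambda,\tfrac1{1-E}\right\},\\
R(E,Z)&:=54(Z-3h)^2+27\left(Z-\tfrac23EZ_*\right)^2+18E(Z-EZ_*)^2\\
&\qquad+E\,(j+594hk-216kZ)+144k^2E^2.
\end{align*}
At $E=1$ the minimum is $\Lambda$, so $\Gamma$ is continuous.

\begin{proposition}\label{pro:inequalities}
On $U$ we have, for every $\Lambda\geq1$,
\[
\Div\left(p^{-1}S\,\nabla E\right)\geq24\,pE\,\Gamma(E,Z),\qquad\Delta E\geq p\,R(E,Z).
\]
\end{proposition}

\begin{proof}
We begin with the first inequality. For $E<1$,
\[
\frac{(Z-EZ_*)^2}{1-E}-Z^2+EZ_*^2=\frac{E(Z-Z_*)^2}{1-E},
\]
while for $E=1$ we have $Z=Z_*$ by Lemma \ref{le:algebra} and \eqref{eq:Y}. In both cases, Lemma \ref{le:algebra} gives $F\geq6\Gamma$.

The vector field
\[
\xi:=p^{-1}S\nabla E=\tfrac{27}{2}\,p^{-4}D^4\cdot D^{-3}T^2\nabla_6D
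\]
is tangent to the leaves. Since $De^0$ is closed, $\nabla_{e_0}e_0=\nabla_6\log D$, and so $\Div\xi=\Div_6\xi-\langle\xi,\nabla\log D\rangle$. Theorem \ref{th:divergence} now gives
\[
\Div\xi=\frac{27D^2}{p^2}F+\frac{81}{2p^4}\,|T\nabla_6D|^2\geq4pEF\geq24\,pE\,\Gamma.
\]

For the second inequality, we apply the Bochner formula to the closed one-form $V$:
\[
\tfrac12\Delta D^2=|\nabla V|^2+V(\Div V)+\Ric(V,V).
\]
By Lemma \ref{le:Bryant},
\[
V(\Div V)=-16hkE\,p^4,\qquad\Ric(V,V)=\tfrac{4}{27}\cdot\tfrac{4\lambda-3}{7}\,E\,p^4.
\]
By Lemma \ref{le:shape}, $|\nabla V|^2\geq e_0(D)^2+\frac12D^2\tr B^2$.

Now $B=2(Y+\mu)+(1-4b)T-4L$, and $T$ is orthogonal to both $\Id$ and $L$. So Lemma \ref{le:algebra} gives
\begin{align*}
\tr B^2&=12(Y+\mu)^2-16(Y+\mu)Y+16\tr L^2+2(1-4b)^2p\\
&\geq4(Y+\mu)^2+\tfrac83EY^2+2(1-4b)^2p.
\end{align*}
We have $(1-4b)^2+\frac17(4\lambda-3)=\frac12j$. Using \eqref{eq:split} and \eqref{eq:Y}, we arrive at
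\[
\frac{\Delta D^2}{2p^4}\geq(6h-2Z)^2+2\left(Z-\tfrac23EZ_*\right)^2+\tfrac43E(Z-EZ_*)^2+\left(\tfrac2{27}j-16hk\right)E.
\]
Finally, $E=\frac{27}{4}D^2p^{-3}$, and \eqref{eq:dp} and \eqref{eq:normal} give
\[
\frac{\Delta E}{p}=\frac{27\,\Delta D^2}{4p^4}+108kE(6h-2Z)+162hkE+144k^2E^2.
\]
The last two displays together say that $\Delta E\geq pR$.
\end{proof}

\section{Complete quadratic closed $\G_2$-structures}\label{sec:complete}

Our main result is the following:

\begin{theorem}\label{th:main}
For each $\lambda\in\bR\setminus[0,\frac16]$ there is a constant $C(\lambda)$ with the following property. If $\varphi$ is a $\lambda$-quadratic closed $\G_2$-structure, and the closed ball of radius $r$ about a point $x$ is compact, then $|\tau|(x)\leq C(\lambda)/r$.
\end{theorem}

Letting $r\to\infty$, we obtain:

\begin{corollary}
Let $\varphi$ be a $\lambda$-quadratic closed $\G_2$-structure whose metric is complete. If $\varphi$ is not torsion-free, then $0\leq\lambda\leq\frac16$.
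\end{corollary}

In Subsection \ref{subsec:max}, we prove a maximum principle suited to the problem. In Subsection \ref{subsec:hard}, we construct a function to which it applies when $\frac12<\lambda<\frac43$. The proof of Theorem \ref{th:main} is completed in Subsection \ref{subsec:end}.

\subsection{A maximum principle}\label{subsec:max}

We control the Ricci tensor but not the full curvature, and our operator will not be a multiple of the Laplacian. We therefore argue by integration, in the manner of the weak maximum principles of \cite{PRS}.

\begin{lemma}\label{le:max}
Given $C_0,n\geq1$ and $\delta>0$, there is a number $r_*$ with the following property. Let $B(o,r)$ be a ball with compact closure in a Riemannian seven-manifold, on which $\Ric\geq-C_0$. Let $p$ be a smooth function on $B(o,r)$ with
\[
p(o)=1,\qquad0\leq p\leq4,\qquad|\nabla p|\leq C_0.
\]
Suppose that on $\{p>0\}$ there are a smooth function $P$ and a smooth field $A$ of symmetric endomorphisms such that $|P-\log p|\leq C_0$, $\Id\leq A\leq C_0\Id$ and
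\begin{equation}\label{eq:hypothesis}
\Div(A\nabla P)+n|\nabla P|^2\geq\delta p.
\end{equation}
Then $r\leq r_*$.
\end{lemma}

\begin{proof}
All constants below depend only on $C_0$, $n$ and $\delta$. We may assume that $r>2$. Set $P_0:=-C_0-2$ and
\[
v:=\max\{e^{nP}-e^{nP_0},0\},
\]
extended by zero where $p=0$. This function is locally Lipschitz and bounded above by a constant $v_1$. On the ball of radius $r_0:=1/(2C_0)$ about $o$, we have $p\geq\frac12$, and so $v\geq v_0$ for a constant $v_0>0$.

On $\{v>0\}$, we have $p\geq e^{P_0-C_0}$. Hence \eqref{eq:hypothesis} gives $\Div(A\nabla v)\geq\delta'v$ there, for a constant $\delta'>0$.

Let $m\geq1$ be an integer and $\zeta$ a Lipschitz function with compact support in $B(o,r)$. Multiply by $\zeta^2v^{2m-1}$, integrate by parts and apply the Cauchy--Schwarz inequality. This gives
\[
\delta'\int\zeta^2v^{2m}\leq\frac{C_0}{2m-1}\int|\nabla\zeta|^2v^{2m}.
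\]
So the integrals $I_l:=\int_{B(o,l)}v^{2m}$ satisfy
\[
I_l\leq\frac{C_0}{(2m-1)\delta'}\,I_{l+1}\qquad\text{for integers }1\leq l<r-1.
\]
The Bishop--Gromov inequality gives $\vol\,B(o,l+1)\leq C_1e^{C_1l}\,\vol\,B(o,r_0)$ for a constant $C_1$. Fix $m$ so large that $C_0e^{C_1}\leq\frac12(2m-1)\delta'$. Iterating, we find $v_0^{2m}\leq C_12^{-l}v_1^{2m}$ for all integers $1\leq l<r-1$. This bounds $r$.
\end{proof}

\subsection{The case $\frac12<\lambda<\frac43$}\label{subsec:hard}

Here $h$ and $k$ are positive, so $p$ is superharmonic by \eqref{eq:dp}. We correct $\log p$ by a function of $E$. Since $E$ is a multiple of $|\nabla p|^2/p^3$, this is an instance of the $P$-function method \cite{Sp}. We also correct the Laplacian by a multiple of the first operator in Proposition \ref{pro:inequalities}.

\begin{proposition}\label{pro:P}
Let $\frac12<\lambda<\frac43$. There are a smooth function $f$ on $[0,1]$ and positive constants $\theta,n,\delta$, depending only on $\lambda$, such that for every $\lambda$-quadratic closed $\G_2$-structure,
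\[
P:=\log p+f(E)\qquad\text{and}\qquad A:=\Id+\theta p^{-1}S
\]
satisfy \eqref{eq:hypothesis} on $\{p>0\}$.
\end{proposition}

\begin{proof}
Since $\Div V=6hp^2$, the set $U$ is dense in $\{p>0\}$. By continuity, it suffices to work on $U$. Set
\[
\ell:=\tfrac56(h+k),\qquad q(E):=h-\varepsilon+(k-\ell)E,\qquad w:=3h+kE-Z.
\]
Here $\varepsilon\geq0$ is small, so that $q>0$ on $[0,1]$. Define $f$ by $f(0)=0$ and $f'=k/(3q)$. We choose $\Lambda$, $\theta$, $\varepsilon$ and $n$, in this order.

\smallskip
\noindent\emph{Step 1: reduction to a function of two variables.}
By \eqref{eq:dp} and \eqref{eq:normal},
\begin{equation}\label{eq:gradP}
e_0(E)^2=108\,pEw^2,\qquad e_0(P)^2=108\,p\,(f')^2E\,(w-q)^2.
\end{equation}
We also have $\nabla_6P=f'\nabla_6E$, $S\nabla p=0$ and $f''=-f'(k-\ell)/q$, as well as
\[
\Delta\log p=-(54hk+12k^2E)\,p=-pf'\,(162h+36kE)\,q.
\]
So Proposition \ref{pro:inequalities} gives
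\begin{equation}\label{eq:LP}
\Div(A\nabla P)\geq pf'\,\Phi(E,Z)-C_2|\nabla_6P|^2,
\end{equation}
where $C_2$ depends only on $f$ and $\theta$, and
\[
\Phi:=R+24\theta E\,\Gamma-108(k-\ell)\frac{Ew^2}{q}-(162h+36kE)\,q.
\]
In view of \eqref{eq:gradP}, we need $\Phi>0$ on the set where $E(w-q)^2=0$. This set consists of the line $E=0$ and the segment
\[
Z=2h+\varepsilon+\ell E,\qquad0\leq E\leq1.
\]
On the line,
\begin{equation}\label{eq:line}
\Phi(0,Z)=81(Z-2h)^2+162h\varepsilon,
\end{equation}
which is positive as soon as $\varepsilon>0$.

\smallskip
\noindent\emph{Step 2: the Bochner term.}
Take $\varepsilon=0$ and restrict to the segment. Then $\Phi-24\theta E\Gamma$ is a smooth function of $E$ that vanishes at $E=0$. Its derivative there is
\[
c_1:=j-144h^2+54hk-270h(k-\ell)=j+81h^2+9hk.
\]
Now $49(j+81h^2)=356\lambda^2-100\lambda-15$, which is positive for $\lambda\geq\frac12$. So $c_1>0$, and on the segment
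\begin{equation}\label{eq:step2}
\Phi-24\theta E\Gamma\geq c_1E-C_3E^2
\end{equation}
for some constant $C_3$.

\smallskip
\noindent\emph{Step 3: the leafwise term.}
Keep $\varepsilon=0$. By \eqref{eq:relations}, the number $d_0:=Z_1-2h$ equals $\frac18(11h+9k)-\frac12b$. Hence
\[
6(h+k)-5d_0=\tfrac38k+\tfrac5{14}(1+\lambda)-\tfrac1{24}(6\lambda-1)>0,
\]
that is, $\ell d_0<(h+k)^2$. On the segment,
\[
\Gamma=E\left(\ell(\ell E-d_0)+(h+k-\ell E)^2\min\left\{\Lambda,\tfrac1{1-E}\right\}\right).
\]
If $E\leq1-\Lambda^{-1}$, the outer bracket equals
\[
(h+k)^2-\ell d_0+\frac{E}{1-E}\,(h+k-\ell)^2\ \geq\ (h+k)^2-\ell d_0>0.
\]
For larger $E$, it is at least $\Lambda(h+k-\ell)^2-\ell|d_0|$. We fix $\Lambda$ so that this is positive. Then $\Gamma\geq c_2E$ on the segment, for some $c_2>0$.

Fix $\theta>0$ with $24\theta c_2\geq C_3$. By \eqref{eq:step2}, we get $\Phi\geq c_1E$ on the segment when $\varepsilon=0$.

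\smallskip
\noindent\emph{Step 4: the choice of $\varepsilon$.}
Let $\phi_\varepsilon(E)$ be the restriction of $\Phi$ to the segment. The quotient $(\phi_\varepsilon(E)-\phi_\varepsilon(0))/E$ is Lipschitz in $\varepsilon$, uniformly in $E$. Indeed, $\Phi$ is smooth apart from the minimum in $\Gamma$, and this minimum is bounded, independent of $\varepsilon$ and multiplied by $E$. With \eqref{eq:line}, we obtain
\[
\phi_\varepsilon(E)\geq162h\varepsilon+(c_1-C_4\varepsilon)E
\]
for some constant $C_4$. We fix $\varepsilon>0$ so small that the right-hand side is positive on $[0,1]$.

\smallskip
\noindent\emph{Step 5: the choice of $n$.}
The function $\Phi$ is a quadratic polynomial in $Z$ with coefficients continuous in $E$, and its leading coefficient is $81$ at $E=0$. So for all large $N$, the function
\[
\Phi_N:=\Phi+NE(w-q)^2
\]
is at least $1$ outside a fixed compact subset of $[0,1]\times\bR$. On that compact set, $\Phi_N$ increases with $N$, and it is positive wherever $E(w-q)^2=0$. Hence $\Phi_N$ has a positive lower bound once $N$ is large enough.

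Since $f'$ lies between positive constants, \eqref{eq:hypothesis} now follows from \eqref{eq:gradP} and \eqref{eq:LP} for large $n$.
\end{proof}

\subsection{The remaining cases}\label{subsec:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $p(x)>0$. By Lemma \ref{le:Bryant}, this excludes $\lambda=\frac43$.

Let $\lambda=\frac12$. The argument in this case is essentially Payne's \cite{P}. The function $p$ is constant, $\Ric=-\frac17p\,g$, $\Div V=\frac47p^2$ and $|V|^2\leq\frac4{27}p^3$. For $v$ with compact support in $B(x,r)$, integration by parts gives
\[
\tfrac47p^2\int v^2=-2\int v\,\langle\nabla v,V\rangle.
\]
So the first Dirichlet eigenvalue of $B(x,r)$ is at least $\frac{27}{49}p$. By Cheng's comparison theorem \cite{Ch}, it is at most that of a ball of radius $r$ in the hyperbolic seven-space of curvature $-p/42$. The quotient of the latter eigenvalue by $p$ tends to $\frac3{14}$ as $r\sqrt p\to\infty$. Since $\frac3{14}<\frac{27}{49}$, the number $r\sqrt p$ is bounded by a universal constant.

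Now let $\lambda\neq\frac12$. Choose a point $o$ that maximises $(r-\operatorname{dist}(x,y))^2p(y)$ over the closed ball, and set $r':=\frac12(r-\operatorname{dist}(x,o))$. Then
\[
p\leq4p(o)\ \text{ on }B(o,r'),\qquad4(r')^2p(o)\geq r^2p(x).
\]
Rescale $\varphi$ so that $p(o)=1$. It then suffices to bound $r'$ in terms of $\lambda$.

By Lemma \ref{le:Bryant} and $|V|^2\leq\frac4{27}p^3$, both $|\Ric|$ and $|\nabla p|$ are bounded on $B(o,r')$ in terms of $\lambda$. So by Lemma \ref{le:max}, we only have to provide $P$ and $A$.

If $\frac12<\lambda<\frac43$, they are given by Proposition \ref{pro:P}. Otherwise $\lambda<0$, or $\frac16<\lambda<\frac12$, or $\lambda>\frac43$. In each of these cases $hk<0$. We take $P=\log p$ and $A=\Id$, for which \eqref{eq:dp} gives
\[
\Delta P+|\nabla P|^2=-54hk\,p.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{th:main} is false for $\lambda=\frac16$, because compact ERP structures exist \cite{Br}. For $0<\lambda<\frac16$, the results of Sections \ref{sec:reduction} and \ref{sec:six} remain valid, but we have not found a function that plays the role of $P$. For $\lambda=0$, equation \eqref{eq:dp} only says that $p$ is constant, and we have no reason to expect that $V$ is closed.
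\end{remark}

\section{Exact $\G_2$-structures on almost nilpotent Lie algebras}\label{sec:exact}

Let $\mfn_4=(0,0,12,13,14+23,24+15)$, in the notation of \cite{FS}. We use the following standard fact:

\begin{lemma}\label{le:taming}
Let $\omega'$ be a two-form on $\bR^6$ with $\omega'(v,Jv)>0$ for all $v\neq0$. Then $e^0\wedge\omega'+\rho$ is a $\G_2$-structure.
\end{lemma}

\begin{proof}
Write $\omega'=\alpha_A+u\hook\rho$ with $A$ positive definite and $u\in\bR^6$. The given form is the pull-back of $e^0\wedge\alpha_A+\rho$ under $v\mapsto v+e^0(v)u$. An element of $\SL(3,\bC)$ turns $\alpha_A$ into a positive multiple of $\omega$, and this factor can be absorbed in $e^0$.
\end{proof}

\begin{proposition}
There is a seven-dimensional Lie algebra with a codimension-one ideal isomorphic to $\mfn_4$ that admits an exact $\G_2$-structure.
\end{proposition}

\begin{proof}
Giving $e^i$ the weight $i$ defines a grading of $\mfn_4$. Let $\mfg$ be the extension of $\mfn_4$ with $de^7=0$ and
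\[
de^i=d_{\mfn_4}e^i+i\,e^7\wedge e^i,\qquad i=1,\ldots,6.
\]
Consider the two-form
\[
\chi:=e^{56}+e^{45}-\tfrac13e^{12}-\tfrac17(e^{34}-e^{25}).
\]
The forms $e^{12}$ and $e^{34}-e^{25}$ are closed on $\mfn_4$, and
\[
d_{\mfn_4}(e^{56}+e^{45})=e^{146}+e^{236}-e^{245}+e^{135}-e^{234}.
\]
Setting $f^6:=e^4-e^6$, we get $d\chi=\rho'-e^7\wedge\omega'$ with
\begin{align*}
\rho'&=e^{135}-e^{14}\wedge f^6-e^{23}\wedge f^6-e^{245},\\
\omega'&=e^{12}+e^{34}+11\,e^5\wedge f^6+2e^{45}-e^{25}.
\end{align*}
Thus $\rho'$ is the model form in the coframe $(e^1,\ldots,e^5,f^6)$. If $v$ has components $v_1,v_2,v_3\in\bC$ in this coframe, then
\[
\omega'(v,Jv)\geq|v_1|^2+|v_2|^2+11|v_3|^2-2|v_2||v_3|-|v_1||v_3|,
\]
which is positive for $v\neq0$. By Lemma \ref{le:taming} with $e^0=-e^7$, the form $d\chi$ is a $\G_2$-structure.
\end{proof}

Together with the examples in \cite{FS}, this shows that each of the five nilpotent ideals found there does occur.

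\end{document}
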